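\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\X}{\mathfrak X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{Thm}{Theorem}
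\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{The kernel of the local Galois symbol on $E\times E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve with good reduction over a $p$-adic field $F$ of residue degree $f$. For odd $p$ we decide in every case whether the Galois symbol is injective on the Albanese kernel $T_F(E\times E)$ modulo $p$. For ordinary $E$ it is injective modulo all powers of $p$, also when $p=2$. For supersingular $E$ the answer depends on the truncated valuation $h$ of the Hasse invariant: the symbol is injective exactly when $h<p$ and in six explicit exceptional situations. If $p\nmid h$, then $T_F(E\times E)$ is the sum of a divisible group and $(\Z/p)^{f\lfloor h/p\rfloor}$. The proofs rest on a description of the characters of the Albanese kernel of a product of two curves with good reduction by extensions of finite flat group schemes.
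\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a finite extension of $\Q_p$, with ring of integers $\cO$, uniformizer $\pi$, residue field $k$, ramification index $e$, residue degree $f$ and absolute Galois group $\Gal_F$. For elliptic curves $E_1,E_2$ over $F$, the \emph{Albanese kernel} $T_F(E_1\times E_2)\subset \mathrm{CH}_0(E_1\times E_2)$ is generated by the symbols
$$\langle P,Q\rangle_L=N_{L/F}\,[(P,Q)-(P,0)-(0,Q)+(0,0)],$$
where $L/F$ is finite, $P\in E_1(L)$ and $Q\in E_2(L)$. Put $m=p^n$ and let $\delta$ denote the Kummer maps. The \emph{Galois symbol} is
$$s_m:T_F(E_1\times E_2)/m\to H^2(F,E_1[m]\otimes E_2[m]),\qquad \langle P,Q\rangle_L\mapsto \Cor_{L/F}(\delta P\cup\delta Q).$$
Kato and Somekawa \cite{So} expected such maps to be injective. Murre and Ramakrishnan \cite[Theorem A]{MR} treated $s_p$ for $E_1=E_2$ with good ordinary reduction and $p$ odd. We extend their result to all $p$ and $n$, and for odd $p$ we settle the injectivity of $s_p$ in the supersingular case.

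Let $E$ have good reduction $\bar E$. The Hasse invariant of $E$ generates an ideal $(\pi^h)$ of $\cO/p$, with $0\le h\le e$, and $\bar E$ is supersingular iff $h>0$. In that case put $\eta=1$ if some $k$-endomorphism of $\bar E$ acts on the Lie algebra by a scalar outside $\F_p$, and $\eta=0$ otherwise. Thus $\eta=0$ for odd $f$. We call $E[m]$ \emph{scalar} if $\Gal_F$ acts on it by scalars. The letter $D$ stands for a divisible group.

\begin{Thm}\label{A}
Let $E/F$ be an elliptic curve with good reduction, and $T=T_F(E\times E)$.
\begin{enumerate}
\item[(a)] Let $\bar E$ be ordinary and $p$ arbitrary. Then $s_{p^n}$ is injective for all $n$, and $T\simeq D\oplus\Z/p^r$, where $r$ is the largest integer such that $E[p^r]$ is scalar.
\item[(b)] Let $\bar E$ be supersingular and $p$ odd. If $p\nmid h$, then
$$T\simeq D\oplus(\Z/p)^{f\lfloor h/p\rfloor}.$$
If $p\mid h$, then $fh/p-3\le\dim T/p\le f(h/p+\lfloor h/p^2\rfloor)+2$.
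\item[(c)] Let $\bar E$ be supersingular and $p$ odd. Then $s_p$ is injective iff $h<p$ or one of the following holds:
\begin{enumerate}
\item[(c1)] $h=e=p$, and either $f=1$, or $f=2$ and $\End_k(\bar E)$ has rank $4$;
\item[(c2)] $h=e=p+1$, and either $f=1$, or $f=2$ and $E[p]$ is scalar;
\item[(c3)] $h=p$, $e=p+1$, and either $f-\eta=1$, or $f-\eta=3$ and $E[p]$ is scalar;
\item[(c4)] $h=p$, $e>p+1$, $f-\eta=1$, and $E[p]$ is a direct sum of two $\F_p^*$-valued characters;
\item[(c5)] $p<h<2p$, $e=2h-p+1$, $f=1$, and $\End_{\Gal_F}(E[p])\ne\F_p$;
\item[(c6)] $h=2p$, $e=3p+1$, $f=1$, and $E[p]$ is scalar.
\end{enumerate}
\end{enumerate}
\end{Thm}

For example, a supersingular curve defined over $\Q_p$ has $h=e$ over every $F$. So $s_p$ is injective for $e<p$ and is not injective for $e>p+1$. Over $F=\Q_p(E[p])$ the finite part of $T$ is $(\Z/p)^{2(p-1)}$. For every $h>0$ and every $n$, Proposition \ref{G} gives the dual of $T/p^n$ as the solution group of an explicit system of equations.

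Part (a) is a special case of the next result. For ordinary $E_i$, let $\nu_i$ be the character of $\Gal_F$ on the \'etale quotient of the Tate module.

\begin{Thm}\label{B}
Let $E_1,E_2$ have good ordinary reduction, with $p$ arbitrary. Then $T_F(E_1\times E_2)\simeq D\oplus\Z/p^r$, with $r$ as follows.
\begin{enumerate}
\item[(a)] If $\bar E_1$ and $\bar E_2$ are $k$-isogenous, $r$ is the largest integer such that both $E_i[p^r]$ are scalar. All the $s_{p^n}$ are injective.
\item[(b)] Otherwise $r$ is the largest integer such that both $E_i[p^r]$ are unramified and $\nu_1\nu_2$ is congruent to the cyclotomic character modulo $p^r$. All the $s_{p^n}$ are injective iff the connected--\'etale sequences of both $E_i[p^r]$ split over $F$.
\end{enumerate}
\end{Thm}

Both theorems are deduced from the following one.

\begin{Thm}\label{C}
Let $C_1,C_2$ be smooth projective geometrically connected curves over $F$, with good reduction and with rational points. Let $\cA,\cB$ be the N\'eron models of their Jacobians, with special fibres $\bar A,\bar B$. For any $p$ and $m=p^n$, the group $\Hom(T_F(C_1\times C_2),\Z/m)$ is isomorphic to the group of extensions
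$$0\to\cB[m]\to\cG\to\cA[m]\to0$$
of finite flat commutative group schemes over $\cO$, equipped with a splitting over $F$, which satisfy:
\begin{enumerate}
\item[$(*)$] the special fibre is the $m$-torsion of an exact sequence $0\to\bar B\to J\to\bar A\to0$ of abelian varieties over $k$.
\end{enumerate}
A character factors through $s_m$ iff its extension splits over $\cO$. Hence the dual of $\ker s_m$ is the group of classes in $\Ext^1_\cO(\cA[m],\cB[m])$ which split over $F$ and satisfy $(*)$.
\end{Thm}

Injectivity of $s_m$ was known for elliptic curves with rational $m$-torsion which are not both supersingular (Raskind--Spiess \cite{RS}, Hiranouchi \cite{H1}). For ordinary curves, Gazaki and Leal \cite{GL} proved it for all $n$ under additional hypotheses, which hold after a finite extension of $F$. Hiranouchi \cite{H2} recently showed that $s_p$ is not injective for supersingular $E\times E$ when $E[p^2]\subset E(F)$ and $e/(p+1)<h<e/2$, and gave an example with two ordinary curves and $p=5$. Failure for supersingular curves and large $e$ had been suspected in \cite{CGM}, where integral $p$-adic Hodge theory is proposed as a tool. Explicit relations in the supersingular case are constructed in \cite{DP}. The description of the \emph{image} of $s_m$ contained in Theorem \ref{C} is due to Gazaki \cite{G}, for abelian varieties and $p>3$; see also \cite{HH}. Our criterion for $s_p\ne0$ in the ordinary case differs from \cite[Theorem A(b)]{MR}, as explained at the end of section 5.

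Section 1 attaches a pairing on points to each extension with a generic splitting. The key step is Proposition \ref{D} in section 2, which represents a character of the Albanese kernel by a torsor over the formal group. Proposition \ref{E} in section 3 turns this torsor into an extension. Proposition \ref{F} in section 4 shows that $(*)$ is the condition imposed by rational equivalence, which completes the proof of Theorem \ref{C}. Sections 5 and 6 treat ordinary and supersingular curves, and section 7 indicates what is not covered. The facts we need about flat cohomology are in the Appendix.

\section{Preliminaries on symbols and extensions}

\subsection{Symbols}
In sections 1--4 we keep the notation of Theorem \ref{C}. Fix $o_i\in C_i(F)$. Let $A,B$ be the Jacobians, identified with their duals, and put
$$T=T_F(C_1\times C_2),\qquad G=\cA[m],\qquad H=\cB[m].$$
For $P\in A(L)$ and $Q\in B(L)$, viewed as divisor classes, put $\langle P,Q\rangle_L=N_{L/F}(P\times Q)$. By \cite[Corollary 2.4.1]{RS}, $T$ is Somekawa's group $K(F;A,B)$. Thus the symbols generate $T$, are bi-additive, and satisfy the projection formula in each variable. Moreover, if $W$ is a smooth projective curve over $F$ with morphisms $a:W\to A$ and $b:W\to B$, then
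\begin{equation}\label{weil}
y\mapsto\langle a(y),b(y)\rangle_{F(y)}\quad\text{kills the principal divisors of }W.
\end{equation}
The group $T$ is $\ell$-divisible for $\ell\ne p$ \cite[Theorem 3.5]{RS}. So if $p^rT=p^{r+1}T$, then $p^rT$ is divisible and $T\simeq D\oplus T/p^r$.

\subsection{Extensions with a generic splitting}
Let $\X(G,H)$ be the group, under Baer sum, of isomorphism classes of pairs $\xi=(\cG,\rho)$, where $\cG$ is a commutative extension of $G$ by $H$ over $\cO$ and $\rho:\cG_F\to H_F$ is a retraction. Such a $\cG$ is killed by $m$. We write $\X_m=\X(G,H)$, and $\X_m^0$ for the subgroup defined by $(*)$. We define $\X(G^0,H)$ in the same way, $G^0$ being the connected part of $G$. The pairs whose extension splits over $\cO$ form the subgroup
$$\Hom_F(G,H)/\Hom_\cO(G,H)\subset\X^0_m,\qquad g\mapsto(H\times G,\ \mathrm{id}+g).$$

Since $H^2(\cO_L,H)=0$, a class in $H^1(\cO_L,G)$ lifts to $H^1(\cO_L,\cG)$. Applying $\rho$ to a lift gives a homomorphism
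$$\xi_L:H^1(\cO_L,G)\to H^1(L,H)/H^1(\cO_L,H)=H^1(L,B)[m].$$
It commutes with restriction and corestriction, since both preserve integral classes (see the Appendix). The target is dual to $B(L)/m$ by Tate duality, and we put
$$[P,Q]_{\xi,L}=\inv_L(\xi_L(\delta P)\cup\delta Q)\in\Z/m.$$
These pairings are bi-additive and satisfy the projection formula in each variable. We say that $\xi$ \emph{represents} a character $\chi:T\to\Z/m$ if $\chi\langle P,Q\rangle_L=[P,Q]_{\xi,L}$ for all $L,P,Q$. By Tate duality, $\Hom_F(G,H)$ is dual to $H^2(F,A[m]\otimes B[m])$. The pair attached to $g$ represents the composite of $s_m$ with the corresponding linear form.

\begin{Lem}\label{conn}
The restriction $\X(G,H)\to\X(G^0,H)$ is injective. An element $\xi$ lies in its image iff, for all finite unramified $L/F$, the map $\xi_L$ kills the $G^0$-torsors which are fibres of $G\to G^{\rm et}$ over points of $G^{\rm et}(L)$.
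\end{Lem}

\begin{proof}
Pairs have no non-trivial automorphisms, so they satisfy unramified descent, and we may assume $G^{\rm et}=(\Z/m)^j$. An extension of $(\Z/m)^j$ by $N$ which is killed by $m$ amounts to $j$ torsors under $N$, namely the fibres over a basis. Hence extending $\xi=(\cG',\rho)$ to $G$ means lifting $j$ given $G^0$-torsors to $\cG'$-torsors, and trivializing over $F$ their images under $\rho$. This is possible iff $\xi_F$ kills the given torsors. Two choices differ by $H$-torsors with generic sections. These sections extend over $\cO$, so the two choices are isomorphic.
\end{proof}

\section{A key Proposition}

Let $S=\Spec\cO[[t_1,\dots,t_g]]$ be the spectrum of the completed local ring of $\cA$ at the origin of $\bar A$. Thus $S(\cO_L)=\hat A(L)$ is the kernel of reduction.

\begin{Prop}\label{D}
For every character $\chi:T\to\Z/m$ there is a class $\beta\in H^1(S_F,H)$ such that
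$$\inv_L(\beta(P)\cup\delta Q)=\chi\langle P,Q\rangle_L$$
for all finite $L/F$, all $P\in\hat A(L)$ and all $Q\in B(L)$.
\end{Prop}

Choose \'etale coordinates on $\cA$ vanishing along the zero section. Addition identifies the product of the $g$ formal coordinate axes with the formal group. It therefore suffices to construct a class on each axis, and to add their pullbacks.

So let $\mathcal U$ be a smooth affine curve over $\cO$ with generic fibre $U$, let $a:\mathcal U\to\cA$ send a section $t=0$ to zero, and let $x$ be the closed point of this section. The completed local ring at $x$ is $R=\cO[[t]]$. Writing $\mathfrak m_L$ for the maximal ideal of $\cO_L$, we need $\beta\in H^1(R[1/p],H)$ with
\begin{equation}\label{goal}
\inv_L(\beta(z)\cup\delta Q)=\chi\langle a(z),Q\rangle_L\qquad(z\in\mathfrak m_L,\ Q\in B(L)).
\end{equation}
By additivity and the projection formula in $Q$, it is enough to treat $Q=y-o_2$ with $y\in C_2(L)$.

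Let $K$ be the fraction field of the henselian local ring of $\mathcal U$ at $x$, and $\cK$ the henselization of $K$ for the $\pi$-adic valuation. It embeds in the two-dimensional local field $\hK=F\{\{t\}\}$, the $\pi$-adic completion of $\operatorname{Frac}R$. We use two results of Kato, over $F$ and over its finite extensions.
\begin{enumerate}
\item[(K1)] There is an isomorphism $\inv:H^3(\hK,\mu_m^{\otimes2})\to\Z/m$, compatible with corestriction. The resulting map $\Br(\hK)[m]\to\Hom(\hK^*,\Z/m)$ is injective \cite{Ka1}.
\item[(K2)] With a suitable sign convention, $\inv(\gamma)=\sum_z\inv_z(\partial_z\gamma)$ for $\gamma\in H^3(\operatorname{Frac}R,\mu_m^{\otimes2})$, where $z$ runs over the closed points of $\Spec R[1/p]$ and $\partial_z$ is the residue \cite[\S1]{Ka2}.
\end{enumerate}

\subsection*{Step I: A local symbol}
Let $\Omega/\cK$ be finite and $Q\in B(\Omega)$. Then $\Omega$ is a union of function fields of smooth projective curves $W$ over $F$ on which $a$ and $Q$ are morphisms. By \eqref{weil}, $y\mapsto\chi\langle a(y),Q(y)\rangle_{F(y)}$ is a character of $\Pic(W)$. Lichtenbaum's duality $\Br(W)[m]\simeq\Hom(\Pic(W),\Z/m)$ \cite{L} attaches to it a unique Brauer class. By uniqueness these classes are compatible as $W$ varies, and are additive in $Q$. We obtain $\alpha(Q)\in\Br(\Omega)[m]$, and we put
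$$\lambda_\Omega(Q,\gamma)=\inv\Cor_{\Omega/\cK}(\alpha(Q)\cup\gamma),\qquad\gamma\in\Omega^*.$$
This is bi-additive, and $\lambda_{\Omega'}(Q,\gamma')=\lambda_\Omega(Q,N_{\Omega'/\Omega}\gamma')$. For $Q\in B(L)$ and $z\in\mathfrak m_L$, (K2) and $a(0)=0$ give
\begin{equation}\label{cauchy}
\lambda_{\cK L}(Q,1-z/t)=\pm\chi\langle a(z),Q\rangle_L.
\end{equation}
Here and below the unspecified signs depend only on conventions.

\subsection*{Step II: Reciprocity on $C_2$}
Let $w$ run over the closed points of $C_{2,\cK}$. Define $\lambda:\bigoplus_w\cK(w)^*\to\Z/m$ by $\lambda_{\cK(w)}(w-o_2,\cdot)$ on the summand $w$.

\smallskip\noindent\textbf{Claim.} \emph{$\lambda$ kills the tame symbol $\partial\{\phi_1,\phi_2\}$ for all $\phi_1,\phi_2\in\cK(C_2)^*$.}\smallskip

Suppose first that $\phi_i\in K(C_2)$. Replacing $\mathcal U$ by an \'etale neighbourhood of $x$, we may regard the $\phi_i$ as functions on the surface $U\times C_2$. Their tame symbols $\gamma_W$ along the curves $W$ of this surface satisfy $\sum_W\operatorname{div}\gamma_W=0$. Keep only the points lying over the residue disc of $x$, and apply the function $(z,y)\mapsto\chi\langle a(z),y-o_2\rangle$. A curve lying over a closed point of $U$ contributes zero, by \eqref{weil}. Any other $W$ is finite over $U$ and contributes
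$$\pm\sum_z\inv_z\partial_z\Cor_{F(W)/F(U)}(\alpha_W\cup\gamma_W),$$
where $\alpha_W$ is the class of Step I and $z$ runs over the disc. By (K2) these contributions add up to $\pm\lambda(\partial\{\phi_1,\phi_2\})$, which is therefore zero.

In general, write each $\phi_i$ as a quotient of two sections of a line bundle defined over $F$. Since $K$ is $\pi$-adically dense in $\cK$, we can approximate the four sections by sections over $K$, obtaining $\phi_i'\in K(C_2)$. It suffices to show that a close approximation does not change $\lambda(\partial\{\phi_1,\phi_2\})$.

The zeros of the new sections converge to those of the old ones. Let $w$ be one of the latter, put $\Omega=\cK(w)$, and fix a small closed disc around the $\Omega$-rational point $w$. The closed points of $C_{2,\cK}$ near $w$ correspond, with the same residue fields, to the closed points $w'$ of $C_{2,\Omega}$ in this disc. If the disc is small, Hensel's lemma gives $w'-w\in mB(\Omega(w'))$ for all of them. Their total contribution is then
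$$\lambda_\Omega\Big(w-o_2,\ \prod_{w'}N_{\Omega(w')/\Omega}\,\partial_{w'}\{\phi_1',\phi_2'\}\Big).$$
By Weierstrass preparation over the completion of $\Omega$, each section is, on the disc, a unit times a monic polynomial in the coordinate. The units converge uniformly, and the polynomials converge to powers of the coordinate. The product of tame symbols over the disc is bimultiplicative. For two units it is $1$. For two monic polynomials of degrees $i,j$ it is $(-1)^{ij}$, by Weil reciprocity on the projective line. For a unit and a polynomial it is, up to inversion, the product of the values of the unit at the roots. So the product converges to $\partial_w\{\phi_1,\phi_2\}$. As $\Omega^{*m}$ is open, the Claim follows.

\subsection*{Step III: Passage to cohomology}
Consider the localization sequence
$$H^2(\cK(C_2),\mu_m^{\otimes2})\to\bigoplus_w\cK(w)^*/m\to H^3(C_{2,\cK},\mu_m^{\otimes2}).$$
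The first group is generated by symbols \cite{MS}. (The Merkurjev--Suslin theorem is used in the same way by Spiess in the appendix to \cite{Y}.) By the Claim, $\lambda$ is induced by a character of the last group. The point $o_2$ splits $R\Gamma(C_{2,\bar F},\mu_m)$ into its cohomology groups, and makes $H^2(\cK,H(1))$ a summand of the last group. For $y\in C_2(L)$ and $\gamma\in(\cK L)^*$, the class $\Cor(\delta(y-o_2)\cup\gamma)$ is, up to sign, the image of $(y,\gamma)-(o_2,\gamma)$.

Next, $H^2(\cK,H(1))\to H^2(\hK,H(1))$ is injective. Indeed, by N\'eron desingularization the valuation ring of $\hK$ is a filtered colimit of smooth algebras over that of $\cK$. The special fibre of each has a point over $k((t))$, and hence over the henselian subfield which is the residue field of $\cK$. By Hensel's lemma each algebra has a section, and injectivity follows.

Extending our character and using \eqref{cauchy}, we get $\chi':H^2(\hK,H(1))\to\Z/m$ with
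\begin{equation}\label{chi'}
\chi'\big(\Cor(\delta Q\cup(1-z/t))\big)=\chi\langle a(z),Q\rangle_L\qquad(z\in\mathfrak m_L,\ Q=y-o_2).
\end{equation}

\subsection*{Step IV: Duality between two discs}
Put $s=1/t$ and $V=\Spec\cO[s]^h[1/p]$, where $\cO[s]^h\subset\hK$ is the henselization of $\cO[s]$ along $\pi$.

\begin{Lem}\label{H3}
$H^3(V,M)=0$ for every finite $\Gal_F$-module $M$ of $p$-power order.
\end{Lem}

\begin{proof}
After an extension of degree prime to $p$ and d\'evissage, we may take $M=\mu_p^{\otimes2}$. As $V_{\bar F}$ is a limit of affine curves, $H^3(V,M)=H^2(F,H^1(V_{\bar F},M))$. The rings $\cO_L[s]^h$ are regular with trivial Picard group. So $H^1(V_{\bar F},\mu_p)=\mathcal W/p$, where $\mathcal W$ is the group of units on $V_{\bar F}$ with value $1$ at $s=0$. By Tate duality we must show that every $\Gal_F$-invariant $\theta:\mathcal W\to\Z/p$ is zero.

Filter $\mathcal W$ by the subgroups $\mathcal W_c$, $c>0$, on which the Gauss valuation of $w-1$ is at least $c$. For large $c$, $\mathcal W_c$ consists of $p$-th powers. So it suffices to show that $\theta(\mathcal W_{2c})=0$ implies $\theta(\mathcal W_c)=0$. Modulo $\mathcal W_{2c}$, the group $\mathcal W_c$ is generated by its elements $1-zs^j$. Choose a finite extension $L\ni z$, and $y\in L$ with $p\nmid v_L(y)$ and $v_L(z)\le v_L(y)<pv_L(z)$. All roots of $1-ys^{pj}$ and of $1-zs^j-ys^{pj}$ have valuation $-v_L(y)/pj$. Hence the irreducible factors of these polynomials over $L$ have degrees divisible by $p$. Since $\theta$ takes the same value on conjugate linear factors, it kills both polynomials. Their quotient is $1-zs^j$ modulo $\mathcal W_{2c}$.
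\end{proof}

For a finite Galois module $M$ killed by $m$, put $M^D=\Hom(M,\mu_m)$. Let $\Phi(M)\subset H^2(\hK,M(1))$ be the image of the classes in $H^2(V,M(1))$ which vanish at $s=0$. Let $\Psi(M)\subset H^1(R[1/p],M^D)$ consist of the classes which vanish at $t=0$. Cup product and $\inv$ pair $\Phi(M)$ with $\Psi(M)$. For $\theta\in H^1(L,M)$ and $z\in\mathfrak m_L$, the class $\Cor(\theta\cup(1-zs))$ lies in $\Phi(M)$, and for $\beta\in\Psi(M)$ formula (K2) gives
\begin{equation}\label{eval}
\inv\big(\beta\cup\Cor(\theta\cup(1-zs))\big)=\pm\inv_L(\beta(z)\cup\theta).
\end{equation}

\begin{Lem}\label{dual}
Every character of $\Phi(M)$ is given by an element of $\Psi(M)$.
\end{Lem}

\begin{proof}
First let $M=\Z/m$ and $\mu_m\subset F$. Then $\Phi(M)\subset\Br(\hK)$, and $\Psi(M)=(1+tR)/m$ is compact. By \cite{MS} and density, any $\alpha\in\Phi(M)$ comes from $\operatorname{Frac}R$. By (K2) it therefore defines a continuous character of $\Psi(M)$.

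Modulo $m$-th powers, $\hK^*$ is generated by $1+tR$, by $s$, and by the units on $V$. By Lemma \ref{H3}, $\alpha$ pairs trivially with the units on $V$. It also pairs trivially with $s$, because $\alpha\cup s$ has zero residue at $s=0$ and so comes from $H^3(V,\mu_m^{\otimes2})$. By (K1), no non-zero $\alpha$ is orthogonal to $\Psi(M)$.

If $\beta\in\Psi(M)$ is orthogonal to $\Phi(M)$, all its specializations vanish by \eqref{eval}. By Lemma \ref{int}, applied to the constant group scheme with generic fibre $\mu_m$, it extends to an \'etale torsor over $R$. This is trivial since $\beta(0)=0$. Thus $\Psi(M)$ is the Pontryagin dual of the discrete group $\Phi(M)$. By Shapiro's lemma the same holds for sums of modules $\operatorname{Ind}_L^F\Z/m$ with $\mu_m\subset L$.

In general choose a presentation $M_1\to M_0\to M\to0$ by such modules. By Lemma \ref{H3}, $\Phi(M_0)\to\Phi(M)$ is onto. The sequence $0\to\Psi(M)\to\Psi(M_0)\to\Psi(M_1)$ is exact, because no non-zero class in degree $0$ vanishes at $t=0$. The pullback to $\Phi(M_0)$ of a character of $\Phi(M)$ is given by an element of $\Psi(M_0)$. Its image in $\Psi(M_1)$ is orthogonal to $\Phi(M_1)$, hence zero. So this element lies in $\Psi(M)$, and it gives the original character.
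\end{proof}

Apply Lemma \ref{dual} to the restriction of $\chi'$ to $\Phi(H)$. By \eqref{chi'} and \eqref{eval}, the resulting class or its negative satisfies \eqref{goal}. This proves Proposition \ref{D}. \qed

\section{From characters to extensions}

\begin{Prop}\label{E}
Every character $\chi:T\to\Z/m$ is represented by a unique $\xi\in\X_m$.
\end{Prop}

\begin{proof}
\emph{Uniqueness.} Suppose that $\xi$ represents $0$, so that all $\xi_L$ vanish. By Lemma \ref{conn} it suffices to show that its restriction $(\cG,\rho)$ to $G^0$ is zero. Multiplication by $m$ on $S$ is a $G^0$-torsor $Z\to S$, with $Z$ regular. Lift it to a $\cG$-torsor $\tilde Z$, using $H^2(S,H)=0$. All specializations of $\rho_*\tilde Z_F$ are integral, so this torsor extends over $S$ by Lemma \ref{int}. After changing the lift, it is trivial. Then $\tilde Z_F\to Z_F$ has a section which is equivariant for $\ker\rho$. The section extends to $Z$, because $\tilde Z$ is finite over the normal scheme $Z$. Its restriction over the origin extends the generic splitting of $\cG$ to $\cO$. Hence $\xi=0$.

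\emph{Existence.} Take $\beta$ as in Proposition \ref{D}, and let $\mathcal P$ be the associated $B$-torsor over $S_F$. Let $\mu:S_2\to S$ be the group law, where $S_2$ is the completed product of two copies of $S$. Since $\chi\langle\cdot,\cdot\rangle$ is bi-additive and killed by $m$, Tate duality shows that $[m]^*\beta$ and $\mu^*\beta-\mathrm{pr}_1^*\beta-\mathrm{pr}_2^*\beta$ have integral specializations. By Lemma \ref{int} they are integral, so the associated $B$-torsors are trivial. We obtain a section $\sigma$ of $[m]^*\mathcal P$, and an isomorphism $\mathrm{pr}_1^*\mathcal P+\mathrm{pr}_2^*\mathcal P\simeq\mu^*\mathcal P$, which we write as an operation $\star$. Changing it by a function of the second variable, we arrange that $\sigma(0)\star(\cdot)$ is the identity. Define $c$ by
$$\sigma(x)\star\sigma(y)=\sigma(x+y)+c(x,y).$$
Then $c\in B(S_{2,F})=\cB(S_2)$, so $c$ is defined over $\cO$. Define $\kappa:G^0_F\to B$ by $\sigma(x)=\sigma(0)+\kappa(x)$. Then
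\begin{equation}\label{coc}
c(x,y)=\kappa(x)+\sigma(y)-\sigma(x+y)\qquad(x\in G^0_F).
\end{equation}
In particular the restriction of $c$ to $G^0\times G^0$ is generically the coboundary of $\kappa$. It is thus a symmetric cocycle, and defines an extension $\cG'$ of $G^0$ by $\cB$, with underlying scheme $G^0\times\cB$ and generic retraction $\rho(x,b)=b+\kappa(x)$. Put $\xi=(\cG'[m],\rho)\in\X(G^0,H)$.

Let $P\in\hat A(L)$, and let $Z_P$ be the fibre of $Z$ over $P$. The rule
$$(x,b)\cdot(y,b')=(x+y,\ b+b'+c(x,y))$$
makes $Z_P\times\cB$ a $\cG'$-torsor lifting $Z_P$. The axioms can be checked on the generic fibre, using \eqref{coc}. By the same formula, $(y,b')\mapsto\sigma(y)+b'$ is a $\rho$-equivariant map to the fibre $\mathcal P_P$. Since $H^1(\cO_L,\cB)=0$, the lift is unique. So $\xi_L(Z_P)$ is the class of $\mathcal P_P$, that is, the character $\chi\langle P,\cdot\rangle_L$.

The torsors in Lemma \ref{conn} have the form $Z_{mP'}$, where $P'\in A(L)$ lifts an $m$-torsion point of $\bar A$. They are killed by $\xi_L$, so $\xi$ extends to an element of $\X_m$. We have $[P,Q]_{\xi,L}=\chi\langle P,Q\rangle_L$ whenever $P\in\hat A(L)+mA(L)$. An arbitrary $P$ has this form over some unramified extension $L'/L$, and $Q$ is a norm from $L'$ by Lang's theorem. The projection formula now gives the equality in general.
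\end{proof}

\section{Relations coming from the special fibre}

Let $\mathcal N$ be the group of extensions of $\bar A[p^\infty]$ by $\bar B[p^\infty]$ over $k$. Let $D_A,D_B$ be the contravariant Dieudonn\'e modules over $W=W(k)$, with Frobenius operators $F_A,F_B$. An element of $\mathcal N$ has Dieudonn\'e module $D_A\oplus D_B$, with Frobenius $\mat{F_A}{cF_B}{0}{F_B}$ for some $c\in\Hom(D_B,D_A)[1/p]$. The $\Z_p$-module $\mathcal N$ is finitely generated, and $\mathcal N[1/p]$ is the cokernel of $\varphi-1$ on $\Hom(D_B,D_A)[1/p]$, where $\varphi(c)=F_AcF_B^{-1}$. For $\psi\in\Hom_k(\bar B,\bar A)$ we get a linear form
$$\tau_\psi:\mathcal N\to\Q_p,\qquad c\mapsto\Tr_{W/\Z_p}\tr(\psi^*c).$$
These forms go back to Milne's work on extensions of abelian varieties over finite fields \cite{Mi}. We shall see that they take values in $\Z_p$.

The special fibre of any $\xi\in\X_m$ is the $m$-torsion of an element $\tilde\xi\in\mathcal N$. To see this, choose bases in which the linearizations of $F_A$ and $F_B$ are diagonal with entries $1$ and $p$. For corresponding off-diagonal entries $x,x'$ of Frobenius and Verschiebung, the requirement that both composites equal $p$ is one of the equations $x'=-px$, $x'=-x$, $x=-px'$. Solutions modulo $m$ lift to $W$.

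\begin{Prop}\label{F}
For $\xi\in\X_m$ and any lift $\tilde\xi$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\xi$ represents a character of $T$;
\item[(ii)] $\tau_\psi(\tilde\xi)\equiv0\pmod m$ for all $\psi\in\Hom_k(\bar B,\bar A)$;
\item[(iii)] $\xi\in\X_m^0$.
\end{enumerate}
\end{Prop}

Let $\mathcal Y$ be the product of the smooth models of $C_1$ and $C_2$, with fibres $Y$ and $\bar Y$. A class $\omega\in H^3_{\bar Y}(\mathcal Y,\Gm)$ has a value $\omega(z)\in\Q/\Z$ at each closed point $z$ of $Y$, because $H^3$ of $\cO_{F(z)}$ with support in the closed point is $\Br(F(z))$. It also has a value $\omega(\Gamma)\in H^3(\Gamma,\Gm)=\Q/\Z$ on each smooth projective connected curve $\Gamma$ mapping to $\bar Y$.

\begin{Lem}\label{rec}
The function $z\mapsto\omega(z)$ factors through $\mathrm{CH}_0(Y)$ iff $\omega(\Gamma)=0$ for all $\Gamma$.
\end{Lem}

\begin{proof}
Let $\mathcal S\to\mathcal Y$ be a morphism from a regular integral proper flat relative curve over $\cO$, whose special fibre has smooth components $\Gamma$. We claim that for every non-zero rational function $\phi$ on $\mathcal S$,
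\begin{equation}\label{recip}
\sum_{z\in\mathcal S_F}\ord_z(\phi)\,\omega(z)=\pm\sum_\Gamma\ord_\Gamma(\phi)\,\omega(\Gamma).
\end{equation}
At a point $y$ of the special fibre we have $H^3(\cO_y^h,\Gm)=0$, as the residue field is finite or global. So $\omega$ is locally the boundary of some $\alpha_y\in\Br(\cO^h_y[1/p])$, which is unique if $y$ is closed. Write $\alpha_\Gamma$ for a choice at the generic point of $\Gamma$. For closed $x\in\Gamma$, let $K_{x,\Gamma}$ be the henselization of $\operatorname{Frac}\cO_x^h$ along $\Gamma$. Over this field $\alpha_x-\alpha_\Gamma$ has zero boundary. It therefore comes from the Brauer group of the residue field, a henselian local field, and has an invariant $n_{x,\Gamma}$. The $\alpha_y$ are local trivializations of $\omega$. Restricting them to $\Gamma$ shows that $(n_{x,\Gamma})_x$ represents $\pm\omega|_\Gamma$ in
$$H^3(\Gamma,\Gm)=\operatorname{coker}\Big(\Br k(\Gamma)\to\bigoplus_x\Q/\Z\Big).$$
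Thus $\sum_xn_{x,\Gamma}=\pm\omega(\Gamma)$.

Let $\inv_{x,\Gamma}$ be Kato's residue on $H^3(K_{x,\Gamma},\Q/\Z(2))$ followed by the invariant of the residue field. The reciprocity laws around $x$ and along $\Gamma$ \cite[\S1]{Ka2} read
$$\sum_{z\mapsto x}\ord_z(\phi)\,\omega(z)=\pm\sum_{\Gamma\ni x}\inv_{x,\Gamma}(\alpha_x\cup\phi),\qquad\sum_{x\in\Gamma}\inv_{x,\Gamma}(\alpha_\Gamma\cup\phi)=0.$$
Also $\inv_{x,\Gamma}((\alpha_x-\alpha_\Gamma)\cup\phi)=\pm\ord_\Gamma(\phi)\,n_{x,\Gamma}$. Summation gives \eqref{recip}.

Applying \eqref{recip} to resolutions of the closures of curves in $Y$ proves the ``if'' part. Conversely, an integral curve in $\bar Y$ lies on an integral divisor of $\mathcal Y$ which is flat over $\cO$ and regular at the generic point of the curve. Let $\mathcal S$ be a resolution of this divisor. Choose $\phi$ of order $1$ along the strict transform $\Gamma$ of the curve, and of order $0$ along the other components. Then \eqref{recip} gives $\omega(\Gamma)=0$. Every map from a smooth curve to $\bar Y$ factors through such a $\Gamma$ or through a closed point.
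\end{proof}

\begin{proof}[Proof of Proposition \ref{F}]
Let $a:\mathcal Y\to\cA$ and $b:\mathcal Y\to\cB$ be the maps defined by $o_1$ and $o_2$. The $H$-gerbe of liftings of $\delta a\in H^1(\mathcal Y,G)$ to $\cG$ is trivialized over $Y$ by the generic splitting. It thus has a class $\partial_\xi\delta a\in H^2_{\bar Y}(\mathcal Y,H)$. Using the Weil pairing, put $\omega=\partial_\xi\delta a\cup\delta b$. By construction $\omega(z)=\pm[a(z),b(z)]_{\xi,F(z)}$.

The map $z\mapsto\langle a(z),b(z)\rangle_{F(z)}$ is a projection of $\mathrm{CH}_0(Y)$ onto $T$. Together with bi-additivity and the projection formula, this shows that (i) holds iff $z\mapsto\omega(z)$ factors through $\mathrm{CH}_0(Y)$. By Lemma \ref{rec}, this means that all $\omega(\Gamma)$ vanish.

The value $\omega(\Gamma)\in H^3(\Gamma,\mu_m)=\Z/m$ depends only on the special fibre of $\cG$. As $n$ varies, the same cup product defines a linear form $t_\Gamma:\mathcal N\to\Z_p$, with $\omega(\Gamma)=t_\Gamma(\tilde\xi)\bmod m$. Let $\psi_\Gamma=a_*b^*:\bar B\to\operatorname{Jac}\Gamma\to\bar A$. We claim that $t_\Gamma=\pm\tau_{\psi_\Gamma}$.

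The operator $\varphi$ is semisimple, because the Frobenius endomorphisms of $\bar A$ and $\bar B$ are. So $\mathcal N[1/p]$ is spanned by $\varphi$-invariant elements. By Tate's theorem \cite{WM} it is then spanned by the classes $c=\psi'^*$ with $\psi'\in\Hom_k(\bar A,\bar B)$. Such a class is the twist of the split extension by the cocycle sending the Frobenius of $k$ to $\pm f\psi'$. Hence $t_\Gamma(c)$ is $\pm f$ times the degree of $\delta(\psi'a)\cup\delta b$ on $\Gamma$. Up to sign, this cup product is the first Chern class of the pullback of the Poincar\'e bundle by $(\psi'a,b)$, whose degree is $\pm\Tr(\psi'\psi_\Gamma)$. On the other hand $\tau_{\psi_\Gamma}(c)=f\Tr(\psi'\psi_\Gamma)$. This proves the claim. Every homomorphism between the two Jacobians comes from a divisor on $\bar Y$, so the $\psi_\Gamma$ generate $\Hom_k(\bar B,\bar A)$. Thus all $\tau_\psi$ are integral, and (i) is equivalent to (ii).

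Consider $\tau:\mathcal N\to\Hom(\Hom_k(\bar B,\bar A),\Z_p)$. Every $c\in\Hom(D_B,D_A)$ occurs in $\mathcal N$. So $\tau_\psi\equiv0\pmod p$ forces $\psi^*\equiv0\pmod p$, and then $\psi$ is divisible by $p$. Hence $\tau$ is onto. Its source and target have the same rank, by the previous paragraph, so its kernel is $\mathcal N_{\rm tors}$. Thus (ii) says that $\tilde\xi\in\mathcal N_{\rm tors}+m\mathcal N$. As (ii) does not depend on the lift, it holds iff some lift is torsion. A class killed by $p^j$ is the pushout of the sequence given by $p^j:\bar A[p^\infty]\to\bar A[p^\infty]$ along a map $\bar A[p^j]\to\bar B[p^\infty]$, so it comes from an extension of abelian varieties. Conversely, such extensions are torsion by Poincar\'e reducibility. So (ii) is equivalent to (iii).
\end{proof}

Theorem \ref{C} follows from Propositions \ref{E} and \ref{F} and the description of the split pairs in section 1.2.

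\section{The ordinary case}

\begin{proof}[Proof of Theorem \ref{B}]
Let $A=E_1$ and $B=E_2$. We first work over the maximal unramified extension, where $G^0$ and $H^0$ are isomorphic to $\mu_m$ and the \'etale quotients to $\Z/m$. Every extension of $\mu_m$ by $H$ which is killed by $m$ splits. Indeed, in the Cartier dual the subgroup $\Z/m$ injects into the \'etale quotient, and is a direct summand of it. So $\X(G^0,H)$ is the group of generic homomorphisms $G^0\to H$ modulo those with values in $H^0$. This is the group of generic homomorphisms $g:G^0\to H^{\rm et}$ which lift to $H$.

A generic homomorphism $g$ of order $p^j$, $j\le n$, exists iff $\mu_{p^j}$ is unramified. A lift of it sends a generator to $P+\zeta$, where $\zeta\in H^0$ and $P\in E_2[p^j]$ generates the \'etale quotient of $E_2[p^j]$. The lift commutes with inertia iff inertia fixes $P$. So $g$ lifts iff $E_2[p^j]$ is unramified, and we then take a lift which factors through the quotient $\mu_{p^j}$ of $\mu_m$.

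Let $q$ be the $\mu_m$-torsor defining $G$. The condition of Lemma \ref{conn} is that the lift carry $q$ to an integral class. This forces $g_*q=0$, so that $q$ becomes trivial as a $\mu_{p^j}$-torsor, and the converse is clear. The condition is therefore that $E_1[p^j]$ be unramified. Finally, $g$ is invariant under Frobenius iff $\chi_{\rm cyc}\nu_1^{-1}\equiv\nu_2\pmod{p^j}$. Hence $\X_m$ is cyclic of order $p^{\min(n,N)}$, where $N$ is the integer described in (b). It is finite, as $\mu_{p^\infty}$ is ramified.

Let $n\le N$. In bases adapted to the connected parts, Frobenius acts on $E_1[m]$ and $E_2[m]$ by
$$\Phi_1=\begin{pmatrix}\alpha_2&b_1\\0&\alpha_1\end{pmatrix},\qquad\Phi_2=\begin{pmatrix}\alpha_1&b_2\\0&\alpha_2\end{pmatrix},\qquad\alpha_i=\nu_i(\mathrm{Frob}).$$
Over the maximal unramified extension, a generator $\xi$ of $\X_m$ is the split pair attached to $g_0=\mat0010$. We also have
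$$\mathcal N=H^1(k,\Z_p(\nu_1/\nu_2))\oplus H^1(k,\Z_p(\nu_2/\nu_1)).$$
By Tate's theorem, the reductions are isogenous iff $\nu_1=\nu_2$.

(a) Here $\mathcal N$ is torsion-free, so $(*)$ means that the special fibre splits. The extension underlying $\xi$ is the unramified twist of the split one by $\pm(\Phi_2g_0\Phi_1^{-1}-g_0)$. This matrix is upper triangular with diagonal $\pm\alpha_1^{-1}(b_2,-b_1)$, and the diagonal is the class of the special fibre in $H^1(k,(\Z/m)^2)=(\Z/m)^2$. Thus $T/p^n$ is always cyclic, and has order $p^n$ iff $n\le N$ and $b_1=b_2=0$. This says that both $E_i[p^n]$ are scalar, that is, $n\le r$. The structure of $T$ follows. For $n\le r$ the map $g_0$ is Galois equivariant, so $s_{p^n}$ is injective. For $n>r$ we have $T/p^n=T/p^r$, and $s_{p^r}$ factors through $s_{p^n}$, which is therefore injective too.

(b) Here $\mathcal N$ is finite, so $\X_m^0=\X_m$ and $r=N$. For $n\le r$, the map $s_{p^n}$ is injective iff some $g=\mat xy1w$ satisfies $\Phi_2g=g\Phi_1$. This amounts to
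$$(\alpha_2-\alpha_1)x=b_2,\qquad(\alpha_2-\alpha_1)w=b_1,$$
the remaining equation $b_2w=b_1x$ being a consequence. These equations are solvable iff both connected--\'etale sequences split at level $n$. The case $n>r$ follows as in (a).
\end{proof}

\noindent\textbf{Remark.} For ordinary $E$ we find that $s_p\ne0$ iff $E[p]$ is scalar. The criterion of \cite[Theorem A(b)]{MR} differs from this in two situations. It excludes a scalar action through a character of order greater than $2$, and it includes an unramified action with non-trivial unipotent Frobenius. In the second situation the vanishing of $s_p$ can also be seen directly. Every equivariant endomorphism of $E[p]$ preserves the connected part $C$, so $H^2(F,C^{\otimes2})\to H^2(F,E[p]^{\otimes2})$ is zero by Tate duality. Its image contains that of $s_p$ by \cite[Proposition C]{MR}.

\section{The supersingular case}

In this section $p$ is odd and $A=B=E$ has good supersingular reduction.

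\subsection{The equations}
Let $\fS=W[[u]]$ and $\fS_n=\fS/p^n$. The Frobenius $\sigma$ of $W$ extends to $\varphi$ on $\fS$, with $\varphi(u)=u^p$. We use the following form of Breuil--Kisin theory.

The $p$-divisible groups and the finite flat commutative $p$-group schemes over $\cO$ are anti-equivalent, compatibly with exact sequences, to free and to torsion Kisin modules $\fM$ of height at most $1$ \cite[Theorems 2.2.7, 2.3.5]{Ki1}. The Dieudonn\'e module of the special fibre and the filtered de Rham module are obtained from $\varphi^*\fM$ by setting $u=0$ and $u=\pi$ \cite[Theorem 1.4.2]{Ki2}. For torsion $\fM$, the $\varphi$-module $\fM[1/u]$ corresponds to the generic fibre over $F_\infty=F(\pi^{1/p^\infty})$, whose absolute Galois group is that of $k((u))$. Restriction to $F_\infty$ is fully faithful on generic fibres of finite flat group schemes \cite[Theorem 3.4.3]{Br}.

On the Kisin module $\fM$ of $E[p^\infty]$, the operator $\varphi$ is nilpotent and non-zero modulo $(p,u)$. So there is a basis $e_1$, $e_2=\varphi(e_1)$. The matrix $M$ of $\varphi$ in this basis satisfies
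$$M=\begin{pmatrix}0&-\varepsilon\\1&a\end{pmatrix},\qquad M':=\varepsilon M^{-1}=\begin{pmatrix}a&\varepsilon\\-1&0\end{pmatrix},$$
where $a\in(p,u)$ and $\varepsilon$ is a unit times the Eisenstein polynomial of $\pi$. Let $v$ be the $u$-adic valuation modulo $p$, so that $v(\varepsilon)=e$. Over $\cO/p=k[u]/u^e$, the map $1\otimes\varphi$ identifies the quotient of the de Rham module by its Hodge filtration with the line spanned by $e_2$. Frobenius acts on that line through $a$. Hence $h=\min(v(a),e)$; compare \cite{Ha}.

An endomorphism $\psi$ of $\bar E$ has a matrix $(\psi_{ij})$ on $\fM/u\fM$. It commutes with Frobenius and Verschiebung, which gives, at $u=0$,
\begin{equation}\label{psi}
\psi_{12}=-\varepsilon\,\sigma\psi_{21},\qquad\psi_{22}=\sigma\psi_{11}+a\,\sigma\psi_{21},\qquad\sigma\psi_{22}=\psi_{11}+a\,\sigma\psi_{21}.
\end{equation}
Modulo $p$, the entry $\psi_{11}$ lies in $\F_{p^2}$, and is conjugate to the scalar by which $\psi$ acts on the Lie algebra. For $z,w\in\fS_n[1/u]$ put
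$$\Theta_1=a\varphi(z)-w-\varphi(w),\qquad\Theta_2=\varepsilon z-\varphi(\varepsilon\varphi(z))+a(\varphi(w)-w).$$

\begin{Prop}\label{G}
The group $\X_m$ consists of the pairs $(z,w)$, taken modulo $\fS_n^2$, for which $\Theta_1,\Theta_2\in\fS_n$. Its subgroup $\X_m^0\simeq\Hom(T,\Z/m)$ is defined by
\begin{equation}\label{trace}
\Tr_{W/\Z_p}\big((\sigma\psi_{11}-\psi_{11})\Theta_1(0)+\sigma(\psi_{21})\Theta_2(0)\big)=0\quad\text{for all }\psi\in\End_k(\bar E).
\end{equation}
A character factors through $s_m$ iff it has a representative with $\Theta_1=\Theta_2=0$.
\end{Prop}

\begin{proof}
Elements of $\X_m$ correspond to Kisin modules inside $(\fM/p^n)[1/u]^{\oplus2}$ obtained from the split one by a change of basis $\mat1X01$. Here $X=\mat xyzw$ has entries in $\fS_n[1/u]$ and is taken modulo integral matrices. The new Frobenius is $\mat MC0M$, and $\varepsilon$ times its inverse is $\mat{M'}{C'}0{M'}$, where
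$$C=M\varphi(X)-XM,\qquad C'=M'X-\varphi(X)M'.$$
The condition on $X$ is that $C$ and $C'$ be integral. We have
\begin{align*}
c_{11}&=-\varepsilon\varphi(z)-y,&c_{21}&=\varphi(x)+a\varphi(z)-w,\\
c_{22}&=\varphi(y)+\varepsilon z+a(\varphi(w)-w),&c'_{21}&=\varphi(w)-x-a\varphi(z).
\end{align*}
The other entries are $c_{12}=ac_{11}-\varepsilon c'_{21}$, $c'_{22}=c_{11}$, $c'_{12}=-\varepsilon c_{21}-ac_{11}$ and $c'_{11}=c_{22}-a(c_{21}+c'_{21})$. Since $c_{21}+c'_{21}=(\varphi-1)(x+w)$ is integral, so is $x+w$. We may therefore take $x=-w$ and $y=-\varepsilon\varphi(z)$. Then $c_{11}=0$, $c_{21}=-c'_{21}=\Theta_1$ and $c_{22}=\Theta_2$, which proves the first assertion.

For a lift of the special fibre to $W$, we compute from \eqref{psi} and $c_{12}=ac_{11}-\varepsilon c'_{21}$ that
$$\tr(\psi CM^{-1})=\psi_{11}c'_{21}+\sigma(\psi_{11})c_{21}+\psi_{21}c_{11}+\sigma(\psi_{21})c_{22}.$$
So \eqref{trace} is condition (ii) of Proposition \ref{F}. Finally, the Galois endomorphisms of $E[m]$ are the matrices $X$ with $C=0$. Subtracting a scalar makes such a matrix traceless.
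\end{proof}

\subsection{The size of $T$}
Let $n=1$, so that $z,w\in k((u))$ and
$$\Theta_1=az^p-w-w^p,\qquad\Theta_2=\varepsilon z-(\varepsilon z^p)^p+a(w^p-w).$$
Put $d=-v(z)$. A non-zero element of $\X_p$ has $d\ge1$. Write $x\approx y$ if $v(x-y)>v(x)$, and $\ell(x)$ for the leading coefficient of $x$.

\begin{Lem}\label{poles}
\begin{enumerate}
\item[(a)] The elements of $\X_p$ with $d\le h/p$ are the pairs $(z,0)$, with $z$ arbitrary subject to $d\le h/p$. They form a space $\X'$ of dimension $f\lfloor h/p\rfloor$. Those with $d<h/p$ lie in $\X_p^0$.
\item[(b)] If $h<e$ and $p\mid h$, then $\X'\cap\X^0_p$ has codimension $\eta$ in $\X'$.
\item[(c)] If an element of $\X_p$ has $d>h/p$, then $h<e$, $p\mid h$ and $w^p\approx az^p$. Moreover, either $d\le\min(e,2h)/p$, or
\begin{equation}\label{top}
(\varepsilon z^p)^p\approx a^2z^p,\qquad d=\frac{e-2h/p}{p-1}.
\end{equation}
\end{enumerate}
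\end{Lem}

\begin{proof}
If $pd\le h$, then $az^p$, $\varepsilon z$ and $\varepsilon z^p$ are integral, and they vanish at $u=0$ if $pd<h$. This gives (a). In (b) we have $\Theta_2(0)=0$ on $\X'$, while $\Theta_1(0)$ takes every value in $k$. The elements $\sigma\psi_{11}-\psi_{11}$ span a space of dimension $\eta$, which gives (b).

For (c), suppose $h=e$. Then $(\varepsilon z^p)^p$ has a pole of order $p(pd-e)$, while the other terms of $\Theta_2$ have poles of order at most $pd-e$. This is impossible. So $v(a)=h<e$, and the condition on $\Theta_1$ gives $w^p\approx az^p$ and $p\mid h$. The three terms of $\Theta_2$ have pole orders $d-e$, $p(pd-e)$ and $pd-2h$. If the first is positive, it is less than the second. So either the last two are both non-positive, or the last two terms have cancelling leading parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(b)]
Let $p\mid h$. The conditions \eqref{trace} have rank at most $3$, as the one for $\psi=1$ is empty. This gives the lower bound. For the upper bound, filter $\X_p$ by $d$; each value of $d$ contributes dimension at most $f$. There are $h/p+\lfloor h/p^2\rfloor$ values with $d\le h/p$, or with $h/p<d\le2h/p$ and $d\equiv h/p\pmod p$. Relation \eqref{top} contributes at most one more dimension. In the remaining case, $w$ has a pole of order $d-h/p$ prime to $p$, and differentiating $\Theta_1$ gives $a'z^p\approx w'$. Together with $w^p\approx az^p$, this determines $d$, and determines $\ell(z)$ up to $\F_p^*$. So this case also contributes at most one dimension.

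Let $p\nmid h$. Lemma \ref{poles} gives $\X_p^0=\X_p=\X'$. It remains to show that $p$ kills $\X_{p^2}$, for then $pT=p^2T$. Otherwise some element of $\X_{p^2}$ is non-zero modulo $p$. Its reduction lies in $\X'$, so it has the form $(z_0+pz_1,pw_1)$, where $z_0$ has a pole of order $d$ with unit leading coefficient, and $0<pd<h$. Modulo integral elements write
$$a\varphi(z_0)=p\alpha,\qquad\varepsilon\varphi(z_0)=p\beta,\qquad\varepsilon z_0=p\gamma.$$
Here $\alpha,\gamma\in k((u))$ have poles of order at most $pd$. The pole of $\beta$ has order exactly $pd$, since $\varepsilon(0)/p$ is a unit. The equations say that
$$\alpha+az_1^p-w_1-w_1^p\quad\text{and}\quad\gamma+\varepsilon z_1-(\beta+\varepsilon z_1^p)^p+a(w_1^p-w_1)$$
are integral. If $h<e$, then $v(az_1^p)$ is prime to $p$ for $z_1\neq0$. So the first condition bounds the pole order of $az_1^p$ by $pd$, and that of $\varepsilon z_1^p$ is smaller. If $h=e$, then $p\nmid e$, so $\beta$ and $\varepsilon z_1^p$ have different valuations. In both cases $\beta+\varepsilon z_1^p$ has a pole of some order $j\ge pd$, and the poles of $\gamma$, $\varepsilon z_1$ and $w_1^p$ have order at most $j$. The second expression then has a pole of order $pj$, a contradiction.
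\end{proof}

\subsection{Injectivity of $s_p$}
We prove Theorem \ref{A}(c). If $h<p$, then $T/p=0$. So assume $h\ge p$.

Let $\Sigma$ be the space of solutions of $\Theta_1=\Theta_2=0$ over a separable closure of $k((u))$. Through the matrix $\mat{-w}{-\varepsilon z^p}zw$, it is the three-dimensional Galois module of traceless endomorphisms of $E[p]$. The subspace $\Sigma_F$ of rational solutions has dimension $0$, $1$ or $3$, and the last value occurs iff $E[p]$ is scalar. The symbol $s_p$ is injective iff $\Sigma_F\to\X_p^0$ is onto.

\begin{Lem}\label{unr}
Let $e=p+1$ and $h\ge p$. Then $\Sigma_F\ne0$. Reduction of $(Z,w)=(uz,w)$ modulo $u$ identifies $\Sigma_F$ with the set of solutions in $k^2$ of
$$a_pZ^p=w+w^p,\qquad\ell(\varepsilon)Z-\ell(\varepsilon)^pZ^{p^2}+a_p(w^p-w)=0,$$
where $a_p$ is the coefficient of $u^p$ in $a$.
\end{Lem}

\begin{proof}
If a solution had $d>1$, the term $(\varepsilon z^p)^p$ would have smaller valuation than the other terms of $\Theta_2$. So $Z$ and $w$ are integral. In these variables the equations $\Theta_1=u^{-p}\Theta_2=0$ are integral with invertible Jacobian, and Hensel's lemma applies. In particular $\Sigma$ is unramified. The image of Galois in $\mathrm{PGL}_2(\F_p)$ is then cyclic, so it fixes a non-zero traceless matrix.
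\end{proof}

\begin{Lem}\label{small}
Let $h<e$. A non-zero element of $\Sigma$ has $z\ne0$. If $d<\min(h/p,e/(p+1))$, then one of the following holds:
\begin{enumerate}
\item[(i)] $\varepsilon z\approx a^2z^p$, and $d=d_0:=(2h-e)/(p-1)$;
\item[(ii)] $\varepsilon z\approx2aw$, $w^{p-1}\approx-1$, and $d=e-h$.
\end{enumerate}
If $h\le pe/(p+1)$, all non-zero elements with $d<h/p$ satisfy {\rm(i)}, and they span a space of dimension at most $1$.
\end{Lem}

\begin{proof}
If $z=0$, then $w^p+w=w^p-w=0$, so $w=0$. If $d<h/p$, the equation $\Theta_1=0$ gives $w\approx az^p$ or $w^{p-1}\approx-1$. If $d<e/(p+1)$, then $v(\varepsilon z)<v((\varepsilon z^p)^p)$, so $\varepsilon z\approx a(w-w^p)$. This gives the alternative. Under the last hypothesis $h/p\le e/(p+1)\le e-h$, which excludes (ii). Relation (i) determines the leading term of $z$ up to $\F_p^*$.
\end{proof}

\noindent\textbf{Case I: $h=e$.} Here $\X_p=\X'$. An element of $\Sigma_F$ with $d>0$ has $w$ integral, so $\varepsilon z\approx(\varepsilon z^p)^p$ and $d=e/(p+1)$.

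If $e>p$, the elements with $d=1$ lie in $\X_p^0$, so injectivity forces $e=p+1$. For $e=p+1$ we apply Lemma \ref{unr}, with $a_p=0$. Injectivity then means that every $Z\in k$ satisfies $\ell(\varepsilon)Z=\ell(\varepsilon)^pZ^{p^2}$. This holds for $f=1$ and fails for $f>2$. For $f=2$ the equation $w+w^p=0$ has $p$ solutions in $k$, so it holds iff $\dim\Sigma_F=3$. This is (c2).

If $e=p$, injectivity means $\X_p^0=0$. As $\dim\X_p=f$, this requires $f\le\operatorname{rank}\End_k(\bar E)-1$. Rank $4$ occurs only for even $f$, so (c1) is necessary. Conversely, consider the subspace $\psi_{11}=0$ of $\End_k(\bar E)/p$. By \eqref{psi}, the entry $\psi_{21}$ is injective on it. This subspace has dimension at least $1$ if $f=1$, and at least $2$ in rank $4$. For $z=Z/u$ we have $\Theta_2(0)=-\ell(\varepsilon)^pZ^{p^2}$. So under (c1), condition \eqref{trace} forces $Z=0$.

\medskip\noindent\textbf{Case II: $pe/(p+1)<h<e$.} Then $1\le e-h<e/(p+1)<\min(h/p,d_0)$. All pairs $(Z/u,0)$ with $Z\in k$ lie in $\X_p^0$. An element of $\Sigma_F$ with $d=1$ satisfies Lemma \ref{small}(ii). Its existence forces $f$ to be even, while $\ell(z)$ is confined to one $\F_p$-line. So $s_p$ is not injective.

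\medskip\noindent\textbf{Case III: $p<h\le pe/(p+1)$.} Compare the elements with $d<h/p$ in Lemmas \ref{poles}(a) and \ref{small}. Injectivity forces $f=1$, $h\le2p$ and $d_0=1$, the last meaning $e=2h-p+1$. Assume these conditions. Since $d_0>0$, the map $\Sigma_F\to\X_p^0$ is injective.

If $h<2p$, then $\dim\X_p^0=1$, so $s_p$ is injective iff $\Sigma_F\ne0$. This is (c5). If $h=2p$, then $e=3p+1$ and $\eta=0$. Lemma \ref{poles} gives $\dim\X_p^0\ge2$, and $d\le3$ on $\X_p$, so that $\dim\X_p^0\le3$. Hence $s_p$ is injective iff $\dim\Sigma_F=3$. This is (c6).

\medskip\noindent\textbf{Case IV: $h=p<e$.} Here $\X'\cap\X_p^0$ has dimension $f-\eta\ge1$. If $e=p+1$, then $\X_p=\X'$ by Lemma \ref{poles}(c). Also $d_0=1$, so $\Sigma_F$ injects into $\X_p^0$. Its dimension is $1$ or $3$ by Lemma \ref{unr}, which gives (c3).

Let $e>p+1$, so that $d_0<1$. Consider an element of $\Sigma$ with $d=1$. Then $w$ is a unit, and the first two terms of $\Theta_2$ have valuation greater than $p$. So the residue of $w$ lies in $\F_p^*$, and $az^p\approx2w$. For an element with $d>1$ we have $a(w^p-w)\approx a^2z^p$, of smaller valuation than $\varepsilon z$, so \eqref{top} holds. Thus the filtration of $\Sigma$ by the conditions $d<1$ and $d\le1$ has three graded pieces, each of dimension at most $1$, hence exactly $1$. Galois acts trivially on the middle piece.

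If $s_p$ is injective, it follows that $f-\eta=1$ and that $\Sigma_F$ contains an element $(z_1,w_1)$ with $d=1$ and $w_1\approx1$. The determinant $-w_1^2+\varepsilon z_1^{p+1}$ of this endomorphism lies in $\F_p$, and $v(\varepsilon z_1^{p+1})>0$. So
\begin{equation}\label{det}
w_1^2=1+\varepsilon z_1^{p+1}.
\end{equation}
The endomorphism has eigenvalues $\pm1$, and (c4) holds.

Conversely, assume (c4). Then $\Sigma$ is semisimple, so $(z_1,w_1)\in\Sigma_F$ exists as above, and it spans $\X'\cap\X_p^0$. We claim that every $(z,w)\in\X_p$ with $d>1$ satisfies \eqref{top}. By Lemma \ref{poles}(c) we may assume $d=2$ and $e\ge2p$. Then $w$ has a simple pole and $a'z^p\approx w'$, so $v(a')=2p-2$. Hence $w_1'=a'z_1^p$ has valuation $p-2$. Differentiating \eqref{det} now gives $e=2p$ and $\ell(a')=-\ell(\varepsilon)\ell(z_1)/2$. Therefore
$$\ell(w)=\ell(\varepsilon)\ell(z_1)\ell(z)^p/2.$$
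Raising this to the $p$-th power, and using $w^p\approx az^p$ and $az_1^p\approx2$, we obtain \eqref{top}.

Relation \eqref{top} determines the leading term of $z$ up to $\F_p^*$. So if such a $(z,w)$ exists, some element of $\Sigma$ has the same leading term, and Galois acts trivially on the top graded piece. By semisimplicity that element can be chosen in $\Sigma_F$. Subtracting it lowers $d$, so the difference lies in $\X'$. Hence $\Sigma_F$ maps onto $\X_p^0$. This finishes the proof of Theorem \ref{A}. \qed

\section{Remarks on the remaining cases}

Let $p$ be odd. A curve with potentially ordinary, resp.\ potentially multiplicative, reduction acquires good, resp.\ split multiplicative, reduction over an extension of degree prime to $p$. Restriction to such an extension is injective on $T/p^n$. So Theorem \ref{A}(a) and Yamazaki's theorem for Tate curves \cite{Y} show that all the $s_{p^n}$ are injective on $E\times E$ unless $E$ is potentially supersingular.

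We have not obtained a closed formula for $T/p^n$ in the supersingular case when $p\mid h$; there we have Proposition \ref{G} and the bounds of Theorem \ref{A}(b). Nor have we worked out the analogue of the list in Theorem \ref{A}(c) for $p=2$, where Theorem \ref{C} still applies, or for additive, potentially supersingular reduction.

\appendix
\section{Integral torsors}

Let $N$ be a finite flat commutative group scheme of $p$-power order over $\cO$, and let $R=\cO[[t_1,\dots,t_g]]$ with $g\ge0$. Cohomology is taken in the flat topology. By a theorem of Raynaud \cite[3.1.1]{BBM}, $N$ is the kernel of an isogeny $\cB_0\to\cB_1$ of abelian schemes. For $i\ge1$ we have $H^i(R,\cB_j)=H^i(k,\cB_j)=0$, by smoothness and Lang's theorem. Also $\cB_j(R)=\cB_j(R[1/p])$, because line bundles extend on the dual abelian scheme over $R$, which is regular. Hence
$$H^2(R,N)=0,\qquad H^1(R,N)=\ker\big(H^1(R[1/p],N)\to H^1(R[1/p],\cB_0)\big).$$
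We call the classes in this kernel \emph{integral}. The description shows that they are preserved by corestriction from finite extensions of $F$.

The next lemma is a local analogue of a theorem of Saito and Sato on Brauer classes \cite{SS}, which is the main input in \cite{G}.

\begin{Lem}\label{int}
Let $\beta\in H^1(R[1/p],N)$. If $\beta(z)$ is integral for all finite $L/F$ and all $z\in\mathfrak m_L^{\oplus g}$, then $\beta$ is integral.
\end{Lem}

\begin{proof}
We may replace $F$ by an extension of degree prime to $p$. So assume that $\mu_p\subset F$ and that $N$ has a filtration whose quotients have order $p$ and constant generic fibre.

Suppose the lemma holds for the outer terms of $0\to N'\to N\to N''\to0$. The image of $\beta$ for $N''$ is integral, and lifts to $H^1(R,N)$. Subtracting a lift, we may assume that $\beta$ comes from a class $\beta'$ for $N'$. Each $\beta(z)\in H^1(\cO_L,N)$ dies in $H^1(\cO_L,N'')$, so it comes from $H^1(\cO_L,N')$. Since $N''(L)=N''(\cO_L)$, it follows that $\beta'(z)$ is integral. So $\beta'$ is integral, and hence so is $\beta$.

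We may thus assume that $N$ has order $p$ and generic fibre $\mu_p$. By the Oort--Tate classification and \cite{SOS}, there is an integer $0\le c\le pe/(p-1)$ such that the integral classes, over $R$ and over each $\cO_L$, are the Kummer classes of the units congruent to $1$ modulo $\pi^c$. Let $w\in R[1/p]^*$ represent $\beta$. Dividing by $w(0)$, we can write $w=1+\pi^j\phi$ with $j\ge0$, $\phi\in R$ and $\phi(0)=0$. It suffices to show that if $j<c$, then $j$ can be increased by changing $w$ by a $p$-th power.

Let $\bar\phi$ be the reduction of $\phi$ modulo $\pi$. If $\bar\phi=0$, there is nothing to do. If $p\mid j$ and $\bar\phi=\bar\phi_1^{\,p}$, divide $w$ by $(1+\pi^{j/p}\phi_1)^p$, where $\phi_1(0)=0$. We show that no other case occurs.

In any other case there are a substitution $t_i=s^{n_i}$, a non-zero term of $\bar\phi(s^{n_1},\dots,s^{n_g})$ of some degree $l$, and an integer $b>pl$, such that $p\nmid bj+l$. If $p\nmid j$, take the $n_i$ rapidly increasing and then adjust $b$. If $p\mid j$ and, say, $\partial\bar\phi/\partial t_1\ne0$, take in addition $n_1$ prime to $p$ and the other $n_i$ divisible by $p$.

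Let $L=F(s)$ with $s^b=\pi$, and $z=(s^{n_i})_i$. By hypothesis $w(z)\equiv(1+x)^p\pmod{\pi^{j+1}}$ for some $x=\sum[x_i]s^i\in\mathfrak m_L$. Since $j<pe/(p-1)$, we get $v_L(x)\ge bj/p$ and $v_L(px)\ge bj+b/p>bj+l$. Hence
$$s^{bj}\phi(z)\equiv\sum[x_i]^ps^{pi}\pmod{s^{bj+l+1}}.$$
The left side has a non-zero term of degree $bj+l$, which is prime to $p$. This is a contradiction.
\end{proof}

\end{document}
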